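\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wot}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{definition}[thm]{Definition}
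\numberwithin{equation}{section}

\title[Norm ultrapowers of type III factors]
{The injective type III factors share a single norm ultrapower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A von Neumann algebra has a norm ultrapower in common with the injective
factor of type III$_1$ if and only if it is a $\sigma$-finite injective
factor of type III, of any subtype. The same condition characterizes the
von Neumann algebras that are existentially closed as C*-algebras.
\end{abstract}

\maketitle

All C*-algebras in this paper are nonzero and unital, all subalgebras and
homomorphisms are unital, and $H$ is a separable infinite dimensional
Hilbert space. We ask how much of a factor of type III can be recovered
from its ultrapower in the operator norm, and we give a complete answer for
injective factors. The ultrapower remembers that the factor is injective
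and of type III, and it retains nothing of the finer classification due to
Connes, Krieger and Haagerup (\cite{Co}, \cite{Kr}, \cite{Ha87}).

If $\cU$ is an ultrafilter on a set $I$, the \emph{norm ultrapower}
$A^{\cU}$ of a C*-algebra $A$ is the algebra of bounded families
$(a_i)_{i\in I}$ in $A$ modulo those with $\lim_{i\to\cU}\|a_i\|=0$. The
constant families form a copy of $A$. Two C*-algebras are
\emph{elementarily equivalent} if every sentence of continuous logic takes
the same value in both. (Formulas are built from norms of $*$-polynomials
by means of continuous functions and of suprema and infima over balls; see
\cite{BBHU} and~\cite{Mem}.) A C*-algebra $A$ is \emph{existentially
closed} if, whenever $A\subseteq B$, every quantifier-free formula with
parameters in $A$ has the same infimum over the unit ball of $A$ as over
that of $B$. Thus a finite system of norm conditions that can be solved in
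some extension of $A$ can be solved approximately in $A$ itself.

Our starting point is Kirchberg's question
(\cite[Question~2.22]{Ki}) whether $L(H)$ has trivial commutant in its
norm ultrapowers over $\N$. Farah, Phillips and Stepr\={a}ns~\cite{FPS}
showed that the commutant is nontrivial for some ultrafilters and, under
the Continuum Hypothesis, trivial for others. Farah and Shelah~\cite{FS}
proved in ZFC that it depends on the ultrafilter, and Chetcuti and
Zamora-Aviles~\cite{CZ} characterized the ultrafilters for which it is
nontrivial. This phenomenon is confined to type~I. For factors of type II
and III the commutant is trivial for every ultrafilter on $\N$
(Proposition~\ref{P.comm}), and the invariant that remains is the
ultrapower itself.

For a factor of type II$_1$, the tracial ultrapower is the simple quotient
of the norm ultrapower, so \cite{BCI} provides continuum many factors that
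the norm ultrapower tells apart. In type III, the Ocneanu ultrapower of a
factor of type III$_\lambda$, for $0<\lambda\leq1$, is again of type
III$_\lambda$ (\cite{AH}), and so it distinguishes the Powers factors. The
norm ultrapower behaves differently. Let $R_\infty$ be the injective factor
of type III$_1$ with separable predual.

\begin{theorem}\label{T1}
For a von Neumann algebra $M$ the following are equivalent.
\begin{enumerate}
\item $M$ is a $\sigma$-finite injective factor of type III.
\item $M$ is an existentially closed C*-algebra.
\item $M$ and $R_\infty$ are elementarily equivalent as C*-algebras.
\item $M^{\cU}\cong R_\infty^{\cV}$ for some ultrafilters $\cU$ and $\cV$.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) is Theorem~\ref{T.ec}, and (1) implies (3)
by Theorem~\ref{T.types}. If (3) holds, then $M$ is a $\sigma$-finite
factor of type III by Lemma~\ref{L.III}, and it is injective by
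Theorem~\ref{T2} below. The equivalence of (3) and (4) is the
Keisler--Shelah theorem (\cite[Section~5]{BBHU}).
\end{proof}

\begin{theorem}\label{T2}
There is a sentence in the language of C*-algebras that takes the value $0$
in every injective $\sigma$-finite factor of type III and the value $1$ in
every noninjective one.
\end{theorem}

\begin{proof}
Propositions \ref{P.noninj} and~\ref{P.inj} provide a uniform limit of
sentences whose value is at least $0.7$ in the first case and at most $0.3$
in the second. Approximate it to within $0.1$ by a sentence, and compose
with a continuous function that is $1$ below $0.4$ and $0$ above $0.6$.
\end{proof}

In the setting of \cite{FPS} these results read as follows.

\begin{corollary}\label{C3}
Assume the Continuum Hypothesis. Let $M$ be a von Neumann algebra with
separable predual, and let $\cU$ and $\cV$ be nonprincipal ultrafilters
on~$\N$. Then $M^{\cU}\cong R_\infty^{\cV}$ if and only if $M$ is an
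injective factor of type III.
\end{corollary}

\begin{proof}
Both ultrapowers are countably saturated and have density character at most
$\aleph_1$. They are therefore isomorphic exactly when they are
elementarily equivalent (\cite{FHS}). Apply Theorem~\ref{T1}.
\end{proof}

Under the Continuum Hypothesis, then, a single C*-algebra is the ultrapower
of every Powers factor and of every Krieger factor of type III$_0$, and
each of them lies in it with trivial relative commutant.

Condition (2) of Theorem~\ref{T1} is of independent interest. Goldbring and
Sinclair~\cite{GS} showed that the Cuntz algebra $\mathcal O_2$ is the only
candidate for a separable exact existentially closed C*-algebra, and that
it is one if and only if Kirchberg's embedding problem has a positive
answer. The answer is negative (\cite{OA}). As far as we know, the
injective factors of type III are the first explicit examples of
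existentially closed C*-algebras.

The implications that start from (1) rest on a uniqueness theorem for
embeddings, Theorem~\ref{T.unique}. It is a norm form of a weak* uniqueness
theorem of Ciuperca, Giordano, Ng and Niu~\cite{CGNN}, and it is close to
the Voiculescu theorem of Hadwin, Ma and Shen~\cite{HMS}. We claim no
priority for the methods of Section~\ref{S.unique}, but we give the proofs
in the form we need.

The difficulty in Theorem~\ref{T2} is that the usual characterizations of
injectivity involve matrices of unbounded size, which a sentence cannot
mention. We use finitely many relations to force a tuple of unitaries to
contain, approximately, arbitrarily large irreducible representations of a
Kazhdan group. This device comes from~\cite{OA}, where it obstructs
embeddings into ultrapowers of nuclear algebras. Here we use the
approximate commutant of the tuple to recognize matrices with scalar
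entries, and thereby to express an estimate in the minimal tensor norm.

\section{Trivial relative commutants}

\begin{prop}\label{P.comm}
Let $M$ be a factor without minimal projections, and let $\cU$ be an
ultrafilter on $\N$. Then $M'\cap M^{\cU}=\C$.
\end{prop}

\begin{proof}
Let the selfadjoint elements $a_n$ represent an element of the relative
commutant, and let $d_n$ be the diameter of $\spec(a_n)$. The unit ball
$M_1$ is weak* compact, and
\[
O_n=\{b\in M_1\colon \|[a_n,b]\|>d_n/4\}
\]
is weak* open in it. We claim that $O_n$ is dense if $d_n>0$.

Let $e$ and $f$ be the spectral projections of $a_n$ for the bottom and top
quarters of the convex hull of its spectrum. Choose a nonzero partial
isometry $w$ with $w^*w\leq e$ and $ww^*\leq f$, and mutually orthogonal
nonzero projections $e_l\leq w^*w$ for $l\in\N$. Put $w_l=we_l$ and
$f_l=w_lw_l^*$. For $b\in M_1$, the contractions
$b_l=(1-f_l)b(1-e_l)+w_l$ converge strongly to $b$, and
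\[
\|[a_n,b_l]\|\geq\|f_l[a_n,b_l]e_l\|
=\|(f_la_nf_l)w_l-w_l(e_la_ne_l)\|\geq d_n/2.
\]
This proves the claim.

By the Baire category theorem there is a single $b$ with
$d_n\leq4\|[a_n,b]\|$ for all $n$. Hence $\lim_{n\to\cU}d_n=0$, and the
given element is a scalar.
\end{proof}

\section{Uniqueness of embeddings}\label{S.unique}

\begin{notation}
From now on, \emph{type III factor} means $\sigma$-finite factor of type
III. Such a factor $M$ is simple as a C*-algebra, all its nonzero
projections are equivalent, and $M\cong L(K)\wot M$ for every nonzero
separable Hilbert space $K$. In particular, every separable C*-algebra
embeds in $M$. An \emph{embedding} is an injective homomorphism, with no
normality assumed. We abbreviate ``completely positive'' to c.p.\ and
``unital completely positive'' to u.c.p. We write $\Mat_d$ for the algebra
of $d\times d$ matrices, $\tr$ for its tracial state, and $|x|^2$ for
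$x^*x$.
\end{notation}

This section is devoted to the following result.

\begin{thm}\label{T.unique}
Let $P$ be an injective type III factor, and let $\pi,\rho\colon A\to P$ be
embeddings of a C*-algebra $A$. For every finite $F\subseteq A$ and every
$\ep>0$ there is a unitary $w\in P$ with $\|w\pi(a)w^*-\rho(a)\|<\ep$ for
all $a\in F$.
\end{thm}

We begin with two lemmas that do not use injectivity. They are variants of
results in \cite[Section~1]{KP} and \cite[Section~2]{HMS}.

\begin{lem}\label{L.excise}
Let $\psi$ be a pure state on a type III factor $M$. For $k\in\N$ let
$F_k\subseteq M$ be finite and let $\ep_k>0$. Then there are isometries
$z_k\in M$ such that
\[
\|z_j^*az_k-\delta_{jk}\psi(a)\|\leq\ep_k
\qquad\text{for } j\leq k \text{ and } a\in F_k.
\]
\end{lem}

\begin{proof}
First, for finite $F\subseteq M$ and $\ep>0$ there is a nonzero projection
$p$ with $\|pxp-\psi(x)p\|\leq\ep$ for $x\in F$. Indeed, by purity
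$x-\psi(x)=y_x+w_x^*$ with $\psi(|y_x|^2)=\psi(|w_x|^2)=0$
(\cite[3.13.6]{Pe}). The element $h=\sum_{x\in F}(|y_x|^2+|w_x|^2)$ is not
invertible, and its spectral projection for $[0,\ep^2/4]$ serves as $p$.

Since $M$ has no minimal projections, $\psi$ is singular. Let $\omega$ be a
norm convergent sum, with strictly positive coefficients, of the
functionals $\psi(a^*\cdot a)$ for $a\in\bigcup_kF_k$. Then $\omega$ is
singular, so every nonzero projection dominates a nonzero projection on
which $\omega$ vanishes (\cite[III.3.8]{Ta1}).

We choose the $z_k$ recursively, with $\omega(z_kz_k^*)=0$. At stage $k$,
take $p$ as in the first paragraph for the set
\[
F_k\cup\{a^*z_jz_j^*a\colon a\in F_k,\ j<k\}
\]
and the tolerance $\min(\ep_k,\ep_k^2)$. Let $z_k$ be an isometry with
$z_kz_k^*\leq p$ and $\omega(z_kz_k^*)=0$. The estimate for $j=k$ is clear.
For $j<k$ and $a\in F_k$ we have $\psi(a^*z_jz_j^*a)=0$, so
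$\|z_j^*az_k\|^2\leq\ep_k^2$.
\end{proof}

\begin{lem}\label{L.rows}
Let $M$ be a type III factor and let $F\subseteq M$ be finite. For $k\in\N$
let $\Psi_k\colon M\to\Mat_{d_k}$ be u.c.p.\ and let $\ep_k>0$. Then there
are rows $W_k$ of length $d_k$ over $M$ such that
\[
\|W_j^*aW_k-\delta_{jk}\Psi_k(a)\otimes1\|\leq\ep_k
\qquad\text{for } j\leq k \text{ and } a\in F.
\]
\end{lem}

\begin{proof}
Fix a pure state $\psi$. Its GNS representation is faithful and its image
contains no nonzero compact operator. The same holds for the amplification
to $\Mat_{d_k}(M)$. By Glimm's lemma (\cite[11.2.1]{Di}), the positive
functional $(a_{il})\mapsto\sum_{i,l}\Psi_k(a_{il})_{il}$ on
$\Mat_{d_k}(M)$ is a weak* limit of vector functionals of this
amplification. Hence there are $x_{k,1},\dots,x_{k,d_k}\in M$ such that,
for $a\in F$, the matrix $(\psi(x_{k,i}^*ax_{k,l}))_{i,l}$ is within
$\ep_k/2$ of $\Psi_k(a)$.

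Apply Lemma~\ref{L.excise} to the sets
$F_k=\{x_{j,i}^*ax_{k,l}\colon j\leq k,\ i\leq d_j,\ l\leq d_k,\ a\in F\}$
with tolerances $\ep_k/(2\max_{j\leq k}d_j^2)$, and put
$W_k=(x_{k,1}z_k,\dots,x_{k,d_k}z_k)$.
\end{proof}

Injective von Neumann algebras are semidiscrete: the identity is a
pointwise weak* limit of maps $\Lambda\circ\Psi$, where $\Psi$ is a u.c.p.\
map into a matrix algebra and $\Lambda$ is a u.c.p.\ map back (\cite{Co},
\cite[Section~9.3]{BO}). The approximation can be made in norm if infinite
sums are allowed. The argument follows the pattern of Arveson's use of
quasicentral approximate units in~\cite{Ar}.

\begin{prop}\label{P.series}
Let $P$ be a $\sigma$-finite injective von Neumann algebra, let
$F\subseteq P$ be finite, and let $\ep>0$. Then there are u.c.p.\ maps
$\Psi_k\colon P\to\Mat_{d_k}$ and c.p.\ maps
$\Lambda_k\colon\Mat_{d_k}\to P$, for $k\in\N$, such that
$\sum_k\Lambda_k(1)=1$ strongly and
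\[
\Big\|a-\sum_k\Lambda_k(\Psi_k(a))\Big\|\leq\ep\qquad\text{for } a\in F.
\]
\end{prop}

\begin{proof}
By linearity we may assume that $F$ consists of unitaries $u_1,\dots,u_m$.
Let $(\theta_\iota)$ be a net of maps witnessing semidiscreteness.

We claim that for every $\eta>0$ and every normal positive functional
$\omega$ there are an index $\iota$ and positive $c,s\in P$ such that
\begin{equation}\label{E.step}
c^2+s^2=1,\qquad \omega(s^2)\leq\eta,\qquad
\|u_i-c\,\theta_\iota(u_i)c-su_is\|\leq\eta\quad(i\leq m).
\end{equation}
Put $b_\iota=\frac1{4m}\sum_i|\theta_\iota(u_i)-u_i|^2$. Since
$|\theta_\iota(u_i)-u_i|^2\leq2-2\re(u_i^*\theta_\iota(u_i))$, the positive
contractions $b_\iota$ tend weak* to $0$. Let $\mu$ be the probability
measure on the free group on $m$ generators with $\mu(w)$ proportional to
$(2m)^{-|w|}$, and put
\[
h_\iota=\sum_w\mu(w)\,w(u)\,b_\iota\,w(u)^*.
\]
Then $0\leq h_\iota\leq1$ and $h_\iota\to0$ weak*. Moreover
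$b_\iota\leq\mu(e)^{-1}h_\iota$, and $uh_\iota u^*\leq2mh_\iota$ whenever
$u$ is one of the $u_i$ or $u_i^*$.

For $0<t<1$ set $s=h_\iota^{t/2}$ and $c=(1-h_\iota^t)^{1/2}$. Operator
monotonicity of $x\mapsto x^t$ gives
$\|u_ih_\iota^tu_i^*-h_\iota^t\|\leq(2m)^t-1$. Hence $\|[u_i,s]\|$ and
$\|[u_i,c]\|$ are at most $((2m)^t-1)^{1/2}$. Since $x(1-x^t)\leq t$ on
$[0,1]$, we also have
\[
\|(\theta_\iota(u_i)-u_i)c\|^2\leq4m\|cb_\iota c\|
\leq4m\mu(e)^{-1}t.
\]
Now
\[
u_i-c\,\theta_\iota(u_i)c-su_is
=c[c,u_i]+s[s,u_i]+c(u_i-\theta_\iota(u_i))c.
\]
So for small $t$ the last condition in \eqref{E.step} holds for all
$\iota$. With $t$ fixed, $\omega(h_\iota^t)\to0$ by Jensen's inequality.
The claim follows.

Fix a faithful normal state $\omega$ and put $r_0=1$. Given a contraction
$r_k$, apply the claim to $\omega(r_k^*\cdot r_k)$ and
$\eta=2^{-k-1}\ep$. This gives $c_k$, $s_k$ and a map
$\theta_{\iota}=\Lambda_k'\circ\Psi_k$. Put
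\[
r_{k+1}=s_kr_k\qquad\text{and}\qquad
\Lambda_k=r_k^*c_k\Lambda_k'(\cdot)c_kr_k.
\]
Then $\omega(r_k^*r_k)\to0$, so $r_k\to0$ strongly. Also
$\Lambda_k(1)=r_k^*r_k-r_{k+1}^*r_{k+1}$, and
\[
\|r_k^*u_ir_k-\Lambda_k(\Psi_k(u_i))-r_{k+1}^*u_ir_{k+1}\|\leq2^{-k-1}\ep.
\]
Summing over $k$ completes the proof.
\end{proof}

\begin{prop}\label{P.compress}
Let $P$ be an injective type III factor, let $A\subseteq P$ be a
C*-subalgebra, and let $\Phi\colon A\to P$ be u.c.p. For every finite
$F\subseteq A$ and every $\ep>0$ there is an isometry $v\in P$ with
$\|v^*av-\Phi(a)\|<\ep$ for all $a\in F$.
\end{prop}

\begin{proof}
We may assume that $1\in F=F^*$. Let $\eta>0$, and apply
Proposition~\ref{P.series} to $\Phi(F)$ and $\eta$. Each $\Lambda_k$ has
the form $\Lambda_k(c)=T_k^*(c\otimes1)T_k$ for a column $T_k$ over $P$. To
see this, write the positive matrix $(\Lambda_k(e_{il}))_{i,l}$ as $Y^*Y$,
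and multiply $Y$ on the left by a row of isometries with orthogonal ranges.
The result is a row $(t_i)$ with $\Lambda_k(e_{il})=t_i^*t_l$, and $T_k$ is
the column with the same entries. Note that $\|T_k\|\leq1$.

Extend $\Psi_k\circ\Phi$ to a u.c.p.\ map on $P$. Apply Lemma~\ref{L.rows}
to these maps, with $\sum_k(2k+1)\ep_k\leq\eta$. For a finite interval
$I\subseteq\N$, the element $v_I=\sum_{k\in I}W_kT_k$ satisfies
\[
\Big\|v_I^*av_I-\sum_{k\in I}\Lambda_k(\Psi_k(\Phi(a)))\Big\|
\leq\sum_{k\in I}(2k+1)\ep_k\qquad\text{for } a\in F.
\]
The case $a=1$ shows that $\sum_kW_kT_k$ has bounded partial sums and
converges strongly. Its sum $v_0$ satisfies
$\|v_0^*av_0-\Phi(a)\|\leq2\eta$ for $a\in F$. For small $\eta$, the
isometry $v=v_0(v_0^*v_0)^{-1/2}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.unique}]
We may assume that $F=F^*$ consists of unitaries. Choose isometries
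$s_j\in P$ with $\sum_{j\in\N}s_js_j^*=1$, and put
$\rho_\infty=\sum_js_j\rho(\cdot)s_j^*$. The isometry
$T=\sum_js_{j+1}s_j^*$ commutes with $\rho_\infty(A)$.

Let $\eta>0$. Proposition~\ref{P.compress}, applied to
$\rho_\infty\circ\pi^{-1}$, gives an isometry $v$ with
$\|v^*\pi(u)v-\rho_\infty(u)\|\leq\eta^2/2$ for $u\in F$. As $\pi(u)$ and
$\rho_\infty(u)$ are unitary, $\|\pi(u)v-v\rho_\infty(u)\|\leq\eta$. Put
$w_1=1+v(T-1)v^*$ and $w_2=vs_0$. These are isometries with
$w_1w_1^*+w_2w_2^*=1$. For $u\in F$ we have $\|[\pi(u),w_1]\|\leq4\eta$ and
$\|\pi(u)w_2-w_2\rho(u)\|\leq\eta$, and so
\[
\|\pi(u)-w_1\pi(u)w_1^*-w_2\rho(u)w_2^*\|\leq5\eta.
\]
Exchanging $\pi$ and $\rho$ gives isometries $w_1'$ and $w_2'$ with the
corresponding properties. Then $w=w_2'w_1^*+w_1'w_2^*$ is unitary and
$\|w\pi(u)w^*-\rho(u)\|\leq10\eta$ for $u\in F$.
\end{proof}

\section{Existentially closed von Neumann algebras}

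\begin{thm}\label{T.types}
Let $P$ and $Q$ be injective type III factors, let $\bar a$ be a finite
tuple in $P$, and let $\pi\colon C^*(1,\bar a)\to Q$ be an embedding. Then
$\varphi^P(\bar a)=\varphi^Q(\pi(\bar a))$ for every formula $\varphi$. In
particular, $P$ and $Q$ are elementarily equivalent, and every embedding of
$P$ into $Q$ is elementary.
\end{thm}

\begin{proof}
We use induction on $\varphi$, for all $P$, $Q$, $\bar a$ and $\pi$ at
once. Only the step from $\varphi(\bar x,y)$ to $\inf_y\varphi(\bar x,y)$
needs an argument. Let $b\in P$ belong to the ball over which $y$ ranges,
and choose an embedding $\rho\colon C^*(1,\bar a,b)\to Q$. By
Theorem~\ref{T.unique}, after conjugating $\rho$ by a unitary we may assume
that $\rho(\bar a)$ is as close to $\pi(\bar a)$ as we like. By the
induction hypothesis, $\varphi^Q(\rho(\bar a),\rho(b))=\varphi^P(\bar a,b)$.
Uniform continuity of $\varphi$ now gives
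$\inf_y\varphi^Q(\pi(\bar a),y)\leq\varphi^P(\bar a,b)$. This proves one
inequality between the two infima, and the other follows by symmetry.
\end{proof}

Projections, isometries, unitaries and selfadjoint contractions are defined
by weakly stable relations. Expressions with quantifiers over these sets
are therefore uniform limits of formulas (\cite[Chapter~3]{Mem}), and we
use them freely.

\begin{lem}\label{L.III}
A von Neumann algebra $M$ is a $\sigma$-finite factor of type III if and
only if $M\neq\C$ and for every nonzero projection $p\in M$ there is a
contraction $x\in M$ with $\|x^*px-1\|<1$. This condition is preserved by
elementary equivalence.
\end{lem}

\begin{proof}
The condition says that $M\neq\C$ and that every nonzero projection is
equivalent to $1$. This forces $M$ to be a factor in which all nonzero
projections are infinite. It is $\sigma$-finite because some nonzero
projection is. The converse is clear. Finally, the condition is expressed
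by $M\neq\C$ together with
$\sup_p\inf_x\min(\|p\|,\|x^*px-1\|)=0$, where $p$ ranges over projections.
\end{proof}

\begin{thm}\label{T.ec}
A von Neumann algebra is an existentially closed C*-algebra if and only if
it is an injective $\sigma$-finite factor of type III.
\end{thm}

\begin{proof}
Let $P$ be an injective type III factor, let $P\subseteq B$, and let
$\bar a$ and $\bar b$ be finite tuples in $P$ and $B$. Choose an embedding
$\rho\colon C^*(1,\bar a,\bar b)\to P$. By Theorem~\ref{T.unique} we may
assume that $\rho(\bar a)$ is as close to $\bar a$ as we like. For
quantifier-free $\varphi$, the number $\varphi(\bar a,\rho(\bar b))$ is
then as close as we like to
$\varphi(\rho(\bar a),\rho(\bar b))=\varphi(\bar a,\bar b)$. Thus $P$ is
existentially closed.

Conversely, let $M$ be existentially closed. Represent $M$ faithfully on a
Hilbert space $K$, with multiplicity so large that every nonzero projection
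of $M$ is equivalent to $1$ in $L(K)$, and $K$ is infinite dimensional.
Then $M$ is noncommutative and satisfies the condition of
Lemma~\ref{L.III}. Moreover, existential closedness provides an ultrafilter
$\cU$ and an embedding $L(K)\to M^{\cU}$ that is the identity on $M$.
Composing it with the map $M^{\cU}\to M$ that takes weak* limits along
$\cU$, we obtain a projection of norm one from $L(K)$ onto $M$. So $M$ is
injective.
\end{proof}

\section{Approximate representations}\label{S.approx}

\begin{notation}\label{N.G}
Let $G=\Z^3\rtimes\mathrm{SL}_3(\Z)$. This group is finitely presented and
has property~(T) (\cite[Section~1.7]{BHV}). Fix a finite presentation with
generating set $S$. Fix $\kappa\in(0,1]$ such that, for every unitary
representation $\pi$ of $G$ on a Hilbert space $K$ and every $\xi\in K$,
\begin{equation}\label{E.T}
\kappa\,\dist(\xi,K^G)^2\leq\sum_{s\in S}\|\pi(s)\xi-\xi\|^2,
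\end{equation}
where $K^G$ is the space of invariant vectors.

Define $\alpha\colon G\to G$ by $\alpha(m,g)=(2m,g)$. The set
$J=\{0,1\}^3\subseteq\Z^3$ is a transversal for $G/\alpha(G)$. For $s\in S$
and $j\in J$, define $s\cdot j\in J$ and $h_{s,j}\in G$ by
$sj=(s\cdot j)\alpha(h_{s,j})$, and fix a word in $S\cup S^{-1}$
representing $h_{s,j}$. If $\sigma$ is a unitary representation of $G$ on
$V$, let $\Ind\sigma$ be the representation induced from
$\sigma\circ\alpha^{-1}$. It acts on $\bigoplus_{j\in J}V$, and $s$ maps
the summand $j$ to the summand $s\cdot j$ by $\sigma(h_{s,j})$.
\end{notation}

Say that a finite dimensional representation has \emph{level} $k$, where
$k\geq1$, if every character of $\Z^3$ occurring in it has order exactly
$2^k$. The nontrivial part of $\Ind1$ has level $1$. Fix an irreducible
subrepresentation $\sigma_1$ of it, written in matrix form.

If a character $\chi$ occurs in $\Ind\sigma$, then $\chi^2$ occurs in
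$\sigma$, because $2m\in\Z^3$ acts by $\sigma(m)$ on each summand. So
$\Ind$ raises the level by one. A representation of level $k$ has dimension
at least $2^k$, since a character of order $2^k$ has at least $2^k$
translates under elementary matrices.

\begin{definition}\label{D.defect}
Consider unitaries $a=(a_s)_{s\in S}$ and isometries $t=(t_j)_{j\in J}$ and
$r=(r_i)_{i\leq\dim\sigma_1}$ in a C*-algebra. Write $a(w)$ for the value
of a word $w$ at $a$. The \emph{defect} $D(a,t,r)$ is the largest of the
norms of the finitely many elements
\[
a(w)-1,\qquad a_st_j-t_{s\cdot j}\,a(h_{s,j}),\qquad
a_sr_i-\sum_l\sigma_1(s)_{li}\,r_l,
\]
where $w$ runs through the relators of $G$.

For a finite dimensional unitary representation $\sigma$ of $G$, with
conjugate representation $\bar\sigma$, put
\[
\Delta(a,\sigma)=\sum_{s\in S}|1-a_s\otimes\bar\sigma(s)|^2
\qquad\text{and}\qquad
\ell(a,\sigma)=\big(\min\spec\Delta(a,\sigma)\big)^{1/2}.
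\]
\end{definition}

We identify $K\otimes\bar V$ with the space of Hilbert--Schmidt operators
$V\to K$, so that $y\otimes\bar c$ acts by $X\mapsto yXc^*$. If the
C*-algebra acts faithfully on $K$ and $\sigma$ acts on $V$, then
\begin{equation}\label{E.ell}
\ell(a,\sigma)^2=\inf_{\|X\|_2=1}\sum_{s\in S}\|a_sX-X\sigma(s)\|_2^2.
\end{equation}

\begin{lem}\label{L.standard}
Every type III factor $M$ can be written as $L(K)\wot M_0$, with
$M_0\cong M$, so that the following holds. There is a representation $\pi$
of $G$ on $K$ that is a direct sum of pairwise inequivalent finite
dimensional irreducible representations, and $a_s=\pi(s)\otimes1$ satisfies
$D(a,t,r)=0$ for suitable $t$ and $r$.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the smallest set of equivalence classes that contains
$\sigma_1$ and, with each $\sigma$, all irreducible summands of
$\Ind\sigma$. It is countable. Let $\pi$ be the direct sum of its members.
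Choose isometries $s_m\in M_0$, for $m\in\N$, with orthogonal ranges.

Let $\rho$ be either $\Ind\pi$ or $\sigma_1\otimes1_K$. It acts on a finite
direct sum of copies of $K$, with coordinate inclusions $\iota_j$, and it
is a countable direct sum of members of $\mathcal S$. Hence there are
intertwiners $T_m$ from $\rho$ to $\pi$ with $\sum_mT_m^*T_m=1$. The
elements $x_j=\sum_mT_m\iota_j\otimes s_m$ are isometries in $M$, and
$a_sx_j=\sum_mT_m\rho(s)\iota_j\otimes s_m$. The first choice of $\rho$
yields $t$, and the second yields $r$.
\end{proof}

The next lemma is a version of the induction argument of~\cite{OA}, which
in turn builds on~\cite{Wa}.

\begin{lem}\label{L.large}
For every $\eta>0$ there is $\delta>0$ such that, in any C*-algebra,
$D(a,t,r)\leq\delta$ implies that $\ell(a,\sigma)\leq\eta$ for irreducible
representations $\sigma$ of arbitrarily large finite dimension.
\end{lem}

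\begin{proof}
Write $D=D(a,t,r)$. There is a constant $B\geq1$, depending only on the
choices made above, such that for all $\sigma$,
\begin{equation}\label{E.ind}
\ell(a,\sigma_1)\leq BD\qquad\text{and}\qquad
\ell(a,\Ind\sigma)\leq B(\ell(a,\sigma)+D).
\end{equation}
For the first inequality, use in \eqref{E.ell} the operator sending the
$i$th basis vector to $r_i\xi$, for a fixed unit vector $\xi$. For the
second, given $X\colon V\to K$, let $Y$ be the operator that equals $t_jX$
on the summand $j$. Then $\|Y\|_2^2=8\|X\|_2^2$. On the summand $j$, the
operator $a_sY-Y(\Ind\sigma)(s)$ equals
$a_st_jX-t_{s\cdot j}X\sigma(h_{s,j})$. Its Hilbert--Schmidt norm is at
most
\[
D\|X\|_2+|h_{s,j}|\max_{s'\in S}\|a_{s'}X-X\sigma(s')\|_2,
\]
where $|h_{s,j}|$ is the length of the chosen word. This proves
\eqref{E.ind}.

Decrease $\eta$ so that $4B^2\eta^2<\kappa$. We claim that for small
$\delta$, the inequality $D\leq\delta$ implies
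\begin{equation}\label{E.gap}
\ell(a,\sigma)\notin(\eta,2B\eta]
\qquad\text{for all finite dimensional }\sigma.
\end{equation}
Otherwise, take a sequence of counterexamples with defects tending to $0$.
The unitaries $a_s\otimes\bar\sigma(s)$ satisfy the relators of $G$ up to
$D$. So they define a unitary representation $\pi$ of $G$ in a norm
ultraproduct, and $\sum_s|1-\pi(s)|^2$ has a spectral value in
$[\eta^2,4B^2\eta^2]$. But \eqref{E.T} excludes spectrum in $(0,\kappa)$.
This proves the claim.

Require also that $\delta\leq\eta/B$. Then $\ell(a,\sigma_1)\leq\eta$. If
$\ell(a,\sigma)\leq\eta$, then $\ell(a,\Ind\sigma)\leq2B\eta$ by
\eqref{E.ind}, and hence $\ell(a,\Ind\sigma)\leq\eta$ by \eqref{E.gap}. The
value of $\ell(a,\cdot)$ at a direct sum is the minimum of its values at
the summands, so $\ell(a,\sigma')\leq\eta$ for some irreducible summand
$\sigma'$ of $\Ind\sigma$. By induction we obtain irreducible
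representations of every level.
\end{proof}

If $a$ approximately contains $\sigma$, we would like to transport matrices
acting on the space of $\sigma$ into the ambient algebra. The following
lemma does so, with constants independent of the dimension. The use of the
polar decomposition is as in Uhlmann's theorem~\cite{Uh}.

\begin{lem}\label{L.transport}
Let $P$ be an injective von Neumann algebra, let $a=(a_s)_{s\in S}$ be
unitaries in $P$, and let $\sigma$ be an irreducible representation of $G$
on a finite dimensional space $V$. Let $c_1,\dots,c_n\in L(V)$ be
contractions. Then there is a u.c.p.\ map $\Lambda\colon L(V)\to P$ such
that, in $P\otimes L(\bar V)$,
\[
\re\frac1n\sum_{i=1}^n\Lambda(c_i)\otimes\bar c_i
+\frac{450}{\kappa}\Delta(a,\sigma)
\ \geq\ \frac1n\sum_{i=1}^n\tr(|c_i|^2)-0.01.
\]
\end{lem}

\begin{proof}
Composition with a conditional expectation onto $P$ preserves the
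inequality, so we may assume that $P=L(K)$. The u.c.p.\ maps $L(V)\to L(K)$
form a convex set that is compact for pointwise weak* convergence. By the
minimax theorem, it suffices to find, for each normal state $\omega$ on
$L(K\otimes\bar V)$, a map $\Lambda$ for which the inequality holds after
applying $\omega$.

Realize $\omega$ as a vector state on $K\otimes\bar V\otimes\bar E$ for
some Hilbert space $E$. The vector is a Hilbert--Schmidt operator
$X\colon V\otimes E\to K$ with $\|X\|_2=1$. Writing $c$ for $c\otimes1_E$,
we have $\omega(y\otimes\bar c)=\langle yXc^*,X\rangle$, and
\[
\sum_s\|a_sX\sigma(s)^*-X\|_2^2=\omega(\Delta(a,\sigma)).
\]
The inequality $\||X|-|Y|\|_2^2\leq2\|X-Y\|_2^2$ of~\cite{AY} gives
\[
\sum_s\big\|\sigma(s)|X|\sigma(s)^*-|X|\big\|_2^2
\leq2\,\omega(\Delta(a,\sigma)).
\]
Let $Z$ be the orthogonal projection of $|X|$ onto the Hilbert--Schmidt
operators commuting with $\sigma(G)$, and put $\beta=\||X|-Z\|_2\leq1$.
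Since $\sigma$ is irreducible, $Z$ has the form $1\otimes Z_0$. By
\eqref{E.T}, we have $\beta^2\leq2\omega(\Delta(a,\sigma))/\kappa$.

Let $X=W|X|$ be the polar decomposition, and define
\[
\Lambda(c)=WcW^*+\tr(c)(1-WW^*).
\]
This map is u.c.p. For every contraction $c\in L(V)$,
\begin{align*}
\re\omega(\Lambda(c)\otimes\bar c)
&=\re\langle c|X|c^*,|X|\rangle
\geq\langle cZc^*,Z\rangle-2\beta\\
&=\tr(|c|^2)(1-\beta^2)-2\beta\geq\tr(|c|^2)-3\beta.
\end{align*}
It remains to note that $3\beta\leq0.01+225\beta^2$.
\end{proof}

\section{Detecting injectivity}\label{S.detect}

We first find a witness of bounded size to the failure of injectivity.
Tensor norms are minimal, and $\|\sum_iu_i\otimes\bar u_i\|$ is the norm of
$X\mapsto\sum_iu_iXu_i^*$ on the Hilbert--Schmidt operators of any faithful
representation.

\begin{lem}\label{L.witness}
There is $n$ such that every noninjective type III factor $M$ contains
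unitaries $u_1,\dots,u_n$ with the following properties.
\begin{enumerate}
\item Some state on $M$ is invariant under conjugation by every $u_i$.
\item $\big\|\frac1n\sum_iu_i\otimes\bar u_i\big\|\leq0.1$.
\end{enumerate}
\end{lem}

\begin{proof}
The continuous core $N_0$ of $M$ is semifinite, and by Takesaki duality
$N_0\rtimes\R\cong M\wot L(H)\cong M$ (\cite[Chapters X and~XII]{Ta2}).
Injectivity passes to crossed products by $\R$, so $N_0$ is not injective.
Averaging the dual action with an invariant mean gives a conditional
expectation, not necessarily normal, from $M$ onto $N_0$.

The finite projections of $N_0$ increase to $1$, so some finite corner
$N_1$ of $N_0$ is not injective. By Haagerup's criterion
(\cite[Lemma~2.2]{Ha85}), there are a nonzero central projection $p$ of
$N_1$ and unitaries $w_1,\dots,w_m$ in $N=pN_1$ with
$\|\frac1m\sum_jw_j\otimes\bar w_j\|<1$. We replace $M$ by the isomorphic
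factor $pMp$. Then there is a conditional expectation $E\colon M\to N$.
Fix a tracial state $\tau$ on $N$.

Passing to all products of a fixed length, we may assume that the norm
above is at most $1/4$. Choose an irreducible representation $\sigma$ of
$G$ of finite dimension $d\geq4m$. Repeat the list $\lfloor d/m\rfloor$
times and fill it up with copies of $1$. This gives unitaries
$w_1,\dots,w_d\in N$ with $\|\frac1d\sum_jw_j\otimes\bar w_j\|\leq1/2$.

We now reduce the number of unitaries, in the manner of the replacement
product of expanders~\cite{RVW}. In $\Mat_d\otimes N$ consider the list of
$q=|S|+2$ unitaries
\[
1,\qquad w=\operatorname{diag}(w_1,\dots,w_d),\qquad
\sigma(s)\otimes1\quad(s\in S).
\]
Let $T$ be the average of $x\otimes\bar x$ as $x$ runs through this list.
Let $M$ act faithfully on $K$, let $X$ be a Hilbert--Schmidt operator on
$\C^d\otimes K$ with $\|X\|_2=1$, and put
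$\ep^2=\sum_x\|xXx^*-X\|_2^2$. Since $1$ is on the list,
\[
1-\|TX\|_2^2=\frac1{2q^2}\sum_{x,y}\|xXx^*-yXy^*\|_2^2\geq\frac{\ep^2}{q^2}.
\]
By \eqref{E.T} and irreducibility, $X$ is within $\ep/\sqrt\kappa$ of an
operator $Z=1\otimes Z_0$ with $\|Z\|_2\leq1$. The choice of the $w_j$
gives $|\langle wZw^*,Z\rangle|\leq1/2$. Hence
\[
1-\ep\leq|\langle wXw^*,X\rangle|\leq\tfrac12+2\ep/\sqrt\kappa,
\]
and so $\ep\geq\sqrt\kappa/6$. Thus $\|T\|^2\leq1-\kappa/(36q^2)$.

It follows that $\|T^l\|\leq0.1$ for an integer $l$ depending only on $S$
and $\kappa$. Let $u_1,\dots,u_n$ be the $n=q^l$ products of length $l$
from the list. They lie in $\Mat_d\otimes M\cong M$ and satisfy (2), and
the state $\tr\otimes(\tau\circ E)$ verifies (1).
\end{proof}

\begin{notation}\label{N.nu}
Put $C=10/\kappa$. For a finite tuple $u$ of unitaries in a C*-algebra, a
state $\phi$, and a selfadjoint element $b$, define
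\[
\partial_u(\phi)=\sum_i\|\phi(u_i\cdot u_i^*)-\phi\|
\qquad\text{and}\qquad
\nu(u,b)=\sup_\phi\big(\phi(b)-C\partial_u(\phi)\big).
\]
By the minimax theorem,
\begin{equation}\label{E.nu}
\nu(u,b)=\inf_{(x_i)}\max\spec\Big(b+C\sum_i(u_ix_iu_i^*-x_i)\Big),
\end{equation}
where the $x_i$ range over selfadjoint contractions. So $\nu$ is
expressible in the language of C*-algebras. In a von Neumann algebra the
set of tuples $(x_i)$ is weak* compact, and a second application of the
minimax theorem shows that the supremum may be restricted to normal states.
\end{notation}

We can now write down the sentence. Let $n$ be as in
Lemma~\ref{L.witness}. Put $\eta=\kappa/(400|S|)$, and let
$\delta\in(0,10^{-5}]$ be as in Lemma~\ref{L.large} for this $\eta$. Define
\begin{align*}
b(u,v,z)&=\frac1n\sum_{i=1}^n|z^*v^*u_ivz|^2,\\
\Theta_0(a,u)&=\sup_v\inf_z\max\Big(\nu\big(a,b(u,v,z)\big),\
\eta^{-1}\max_{s\in S}\|[z,a_s]\|\Big),\\
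\Theta&=\inf_{a,t,r,u}\max\Big(\delta^{-1}D(a,t,r),\ -\delta^{-1}\nu(u,0),\
\Theta_0(a,u)\Big).
\end{align*}
Here $a$, $t$ and $r$ range over tuples as in Definition~\ref{D.defect},
$u$ ranges over $n$-tuples of unitaries, and $v$ and $z$ range over
isometries. Informally, $\Theta_0(a,u)$ is large when some compression of
$u$ is almost unitary with respect to an almost $a$-invariant state, and
remains so after any further compression that almost commutes with $a$.

\begin{prop}\label{P.noninj}
If $M$ is a noninjective type III factor, then $\Theta^M\leq0.3$.
\end{prop}

\begin{proof}
Write $M=L(K)\wot M_0$ and choose $a$, $t$ and $r$ as in
Lemma~\ref{L.standard}. Let $K=\bigoplus_kV_k$ be the decomposition into
irreducible summands, with projections $p_k$. Choose $u$ as in
Lemma~\ref{L.witness}. Then $D(a,t,r)=0$ and $\nu(u,0)=0$. Given an
isometry $v\in M$, it suffices to find an isometry $z$ commuting with $a$
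such that $\nu(a,b(u,v,z))\leq0.3$.

Put $y_i=v^*u_iv$. Each block
$y_i^{jk}=(p_j\otimes1)y_i(p_k\otimes1)$ is a finite matrix over $M_0$. Fix
a pure state $\psi$ on $M_0$, and put
$c_i^k=(\id\otimes\psi)(y_i^{kk})\in L(V_k)$ and $c_i=\bigoplus_kc_i^k$.
Apply Lemma~\ref{L.excise} in $M_0$, letting $F_k$ consist of the entries
of $y_i^{jk}$ and $(y_i^{kj})^*$ for $i\leq n$ and $j\leq k$. The isometry
$z=\sum_kp_k\otimes z_k$ commutes with $a$. If the $\ep_k$ are small
enough, the norms of all the blocks of $z^*y_iz-c_i\otimes1$ add up to at
most $0.05$. Then
\begin{equation}\label{E.b0}
\|b(u,v,z)-b_0\otimes1\|\leq0.1,
\qquad\text{where } b_0=\frac1n\sum_i|c_i|^2.
\end{equation}

For each $k$, the matrices $c_1^k,\dots,c_n^k$ are the images of
$u_1,\dots,u_n$ under a single u.c.p.\ map. Therefore
\begin{equation}\label{E.small}
\frac1n\sum_i\tr(|c_i^k|^2)
\leq\Big\|\frac1n\sum_ic_i^k\otimes\overline{c_i^k}\Big\|
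\leq\Big\|\frac1n\sum_iu_i\otimes\bar u_i\Big\|\leq0.1.
\end{equation}

Let $\phi$ be a normal state on $M$, and let $\varrho$ be the density
operator of its restriction to $L(K)$. The Powers--St{\o}rmer inequality
$\|x^{1/2}-y^{1/2}\|_2^2\leq\|x-y\|_1$ of~\cite{PS} gives
\[
\sum_s\|\pi(s)\varrho^{1/2}\pi(s)^*-\varrho^{1/2}\|_2^2\leq\partial_a(\phi).
\]
By \eqref{E.T}, the operator $\varrho^{1/2}$ is within
$\beta=(\partial_a(\phi)/\kappa)^{1/2}$ of an operator $Z$ that commutes
with $\pi(G)$ and satisfies $\|Z\|_2\leq1$. The summands of $\pi$ are
irreducible and inequivalent, so $Z$ is a scalar on each $V_k$. Using
\eqref{E.small} and $2\beta\leq0.1+10\beta^2$, we get
\[
\phi(b_0\otimes1)=\langle b_0\varrho^{1/2},\varrho^{1/2}\rangle
\leq\langle b_0Z,Z\rangle+2\beta\leq0.2+C\partial_a(\phi).
\]
Together with \eqref{E.b0}, this gives $\nu(a,b(u,v,z))\leq0.3$.
\end{proof}

\begin{prop}\label{P.inj}
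If $P$ is an injective type III factor, then $\Theta^P\geq0.7$.
\end{prop}

\begin{proof}
Suppose that $D(a,t,r)\leq\delta$ and $-\nu(u,0)\leq\delta$. We must show
that $\Theta_0(a,u)\geq0.7$.

Let $P$ act faithfully on $K$. There is a state $\phi$ on $P$ with
$\partial_u(\phi)\leq\delta$. Its composition with a conditional
expectation $L(K)\to P$ satisfies the same inequality. By the last remark
in Notation~\ref{N.nu}, there is then a density operator $\varrho$ on $K$
with $\|u_i\varrho u_i^*-\varrho\|_1\leq2\delta$ for all $i$.

For $\lambda>0$ let $e_\lambda$ be the spectral projection of $\varrho$ for
$(\lambda,\infty)$. Then $\int_0^\infty\Tr(e_\lambda)\,d\lambda=1$.
Connes's inequality (\cite[Section~1.2]{Co}) and the Powers--St{\o}rmer
inequality give
\[
\int_0^\infty\|u_ie_\lambda u_i^*-e_\lambda\|_2^2\,d\lambda
\leq2\|u_i\varrho^{1/2}u_i^*-\varrho^{1/2}\|_2\leq2\sqrt{2\delta}.
\]
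Since $\|u_ieu_i^*-e\|_2^2=2\Tr(e)-2\|eu_ie\|_2^2$ for any finite rank
projection $e$, some nonzero $e=e_\lambda$ satisfies
\[
\frac1n\sum_i\|eu_ie\|_2^2\geq(1-\sqrt{2\delta})\Tr(e)\geq0.99\Tr(e).
\]

By Lemma~\ref{L.large} there is an irreducible representation $\sigma$, on
a space $V$ of finite dimension at least $100\Tr(e)$, with
$\ell(a,\sigma)\leq\eta$. Let $\Psi\colon P\to L(V)$ be the direct sum of
as many copies of $x\mapsto exe$ as will fit in $V$, and of any u.c.p.\ map
into the remaining corner. The contractions $c_i=\Psi(u_i)$ satisfy
$\frac1n\sum_i\tr(|c_i|^2)\geq0.98$.

Choose $\Lambda$ as in Lemma~\ref{L.transport}.
Proposition~\ref{P.compress}, applied to $\Lambda\circ\Psi$, gives an
isometry $v\in P$ with $\|v^*u_iv-\Lambda(c_i)\|\leq0.01$ for all $i$.
Writing $\Delta=\Delta(a,\sigma)$, we conclude that
\begin{equation}\label{E.big}
\re\frac1n\sum_iv^*u_iv\otimes\bar c_i\geq0.96-\frac{450}{\kappa}\Delta.
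\end{equation}

Choose a unit vector $\zeta\in K\otimes\bar V$ with
$\langle\Delta\zeta,\zeta\rangle^{1/2}\leq2\eta$, and define a state on $P$
by $\phi_\zeta(x)=\langle(x\otimes1)\zeta,\zeta\rangle$. Then
\[
C\partial_a(\phi_\zeta)
\leq2C\sum_s\|(a_s\otimes\bar\sigma(s))\zeta-\zeta\|
\leq4C|S|\eta=0.1.
\]

Let $z\in P$ be an isometry with $\|[z,a_s]\|\leq\eta$ for all $s\in S$.
(Any other isometry contributes a value greater than $1$ to the infimum in
$\Theta_0$.) The unit vector $\zeta'=(z\otimes1)\zeta$ satisfies
\[
\langle\Delta\zeta',\zeta'\rangle^{1/2}\leq2\eta+|S|^{1/2}\eta\leq3|S|\eta,
\]
and therefore $\frac{450}{\kappa}\langle\Delta\zeta',\zeta'\rangle\leq0.06$.
Evaluating \eqref{E.big} at $\zeta'$ and using the Cauchy--Schwarz
inequality, we obtain
\[
0.9\leq\frac1n\sum_i\big\|(z^*v^*u_ivz\otimes1)\zeta\big\|
\leq\phi_\zeta\big(b(u,v,z)\big)^{1/2}.
\]
Hence $\nu(a,b(u,v,z))\geq0.81-0.1>0.7$.
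\end{proof}

\section{Concluding remarks}

The reason that the subtype disappears can be stated without ultrapowers.
In the operator norm, every injective type III factor looks locally like
$L(H)$.

\begin{coro}
A type III factor $P$ is injective if and only if for every finite
$F\subseteq P$ and every $\ep>0$ there is a type I subfactor of $P$ within
norm distance $\ep$ of each element of $F$.
\end{coro}

\begin{proof}
If $P$ is injective, embed $C^*(1,F)$ in a type I$_\infty$ subfactor and
apply Theorem~\ref{T.unique}. Conversely, let $P\subseteq L(K)$. For each
$F$ and $\ep$, choose a conditional expectation from $L(K)$ onto a
subfactor as in the statement. A pointwise weak* cluster point of these
maps is a conditional expectation onto $P$.
\end{proof}

Theorem~\ref{T1} is a theorem of ZFC, but its ultrafilters may live on
large sets. For ultrafilters on $\N$ we have used the Continuum Hypothesis.

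\begin{question}
Is it provable in ZFC that two nonisomorphic Powers factors have isomorphic
norm ultrapowers with respect to some ultrafilter on $\N$?
\end{question}

Theorem~\ref{T2} separates the noninjective type III factors from the
injective ones, but not from each other.

\begin{question}
If $M$ is a full factor of type III$_\lambda$, is $\lambda$ determined by
the theory of $M$ as a C*-algebra?
\end{question}

\end{document}
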